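\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\scX}{\mathscr{X}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[The logarithmic Kaledin problem]{Log Symplectic Forms, Torus Actions, and the Logarithmic Kaledin Problem}
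\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the logarithmic analogue of Kaledin's conjecture is false. In every even dimension at least four, there is a polynomial Poisson structure whose degeneracy divisor is log canonical at the origin but is not formally a cone. This follows from a necessary and sufficient condition for a log symplectic pair to be conical at a zero-dimensional lc center, which never holds if the boundary has only one branch. We also prove the analogue for plt pairs and for $\bQ$-factorial dlt pairs. An appendix shows that Kaledin's conjecture fails in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Kaledin \cite{Kal06,Kal09} conjectured that a symplectic singularity in the sense of Beauville \cite{Bea00} is always formally a cone. Namikawa and Odaka \cite{NO25} proved this for points of smoothable projective symplectic varieties, and Xu and Zhuang \cite{XZ26} proved it in general. Odaka \cite{Oda26} then showed that the cone is hyperk\"ahler.

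Many Poisson structures are symplectic only away from a divisor. We call $(x\in (X,D),\sigma)$ a \emph{log symplectic singularity} if $X$ is klt of dimension $2n$, the divisor $D$ is reduced, $(X,D)$ is log canonical (lc), and $\sigma$ is a closed $2$-form with logarithmic poles along $D$ such that $\sigma^n$ generates $\cO_X(K_X+D)$. Symplectic singularities are the case $D=0$. We refer to the following as the logarithmic Kaledin problem.

\begin{ques}\label{q:main}
Let $(x\in (X,D),\sigma)$ be a log symplectic singularity. Is $x\in (X,D)$ conical, that is, formally isomorphic to the vertex of a pair with a good $\bG_m$-action?
\end{ques}

The answer is negative, even when $X$ is smooth.

\begin{thm}[see Theorem \ref{thm:example}]\label{main:example}
For every $n\ge 2$, there is a Poisson structure on $\bA^{2n}$, with coefficients of degree at most three, that defines a log symplectic singularity at the origin which is not conical.
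\end{thm}

Question \ref{q:main} does not ask the action to be compatible with $\sigma$. So Theorem \ref{main:example} says that the degeneracy divisor itself is not weighted homogeneous with positive weights in any formal coordinates. We deduce it from the following criterion. For a logarithmic $1$-form $\alpha$, let $H_\alpha$ be the vector field with $\iota_{H_\alpha}\sigma=\alpha$. We call a vector field \emph{contracting} if it preserves $\fm_x$ and its eigenvalues on $\fm_x/\fm_x^2$ have positive real parts.

\begin{thm}[proved in Section \ref{s:criterion}]\label{main:criterion}
Let $(x\in (X,D),\sigma)$ be a log symplectic singularity such that $x$ is an lc center of $(X,D)$. Let $f_1,\dots,f_r$ be meromorphic germs at $x$ whose divisors form a basis of the group of principal analytic divisors supported on $D$. The following are equivalent.
\begin{enumerate}
\item $x\in (X,D)$ is conical.
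\item $x\in (X,D)$ is conical, for a grading in which the Poisson bracket has degree zero.
\item For some $a_1,\dots,a_r\in \bC$, the vector field $\sum a_iH_{\dlog f_i}$ is contracting.
\end{enumerate}
These conditions imply $r\ge 2$. In particular, they fail if $D$ is analytically irreducible at $x$.
\end{thm}

Once the branches of $D$ are known, condition (3) involves only the linear parts of $r$ vector fields. For milder boundaries there is no obstruction.

\begin{thm}[see Theorem \ref{thm:dlt}]\label{main:dlt}
Question \ref{q:main} has a positive answer if $(X,D)$ is plt, or if it is $\bQ$-factorial and dlt.
\end{thm}

The closest earlier results are the local normal forms for log symplectic manifolds. Goto \cite{Got02} treated smooth points of $D$, and Matviichuk, Pym and Schedler \cite{MPS20} treated normal crossings points. Pym \cite{Pym17} proved that at an elliptic point $D$ is the product of a simple elliptic surface singularity and a smooth germ. The pair is conical in all these cases. It is known that resonances can prevent a Poisson structure from being isomorphic to its quadratic part (see \cite{DZ05}), and that they can smooth crossings of $D$ \cite{MPS20}. These statements concern a given grading, whereas Theorem \ref{main:criterion} tests all gradings at once.

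Let us also state the limits of this paper. We do not know of a place where Question \ref{q:main} is recorded as a conjecture. We give no criterion at points which are neither lc centers nor covered by Theorem \ref{thm:dlt}. Finally, Theorem \ref{main:dlt} relies on the case $D=0$ proved in \cite{XZ26}; the other two theorems do not.

\subsection*{Sketch of proof}

The proofs in \cite{NO25,XZ26} have two parts. One first degenerates the singularity to a cone on which the form stays non-degenerate, and then shows that the degeneration is trivial. In \cite{XZ26}, the first part is done by comparing the orders of $\sigma$ and $\sigma^n$ along a valuation, and we use this comparison as well. Along an lc place of $(X,D)$, the order of $\sigma^n$ is zero, while that of $\sigma$ is non-negative by \cite{GKKP11}. So the initial form of $\sigma$ is non-degenerate, and the first part extends to lc centers (Proposition \ref{prop:degenerate}).

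The same comparison obstructs the second part. Suppose that $(X,D)$ is a cone whose vertex is an lc center. Its grading defines an lc place, so the weight zero part of $\sigma$ is log symplectic. Contracting it with the Euler field gives a non-zero closed logarithmic $1$-form that annihilates the Euler field. The residues of this form satisfy a linear relation with positive coefficients, and so $D$ has at least two branches. For Theorem \ref{main:example} it then suffices to write down an example with one branch.

In the dlt case, the residues of $\sigma$ give vector fields transverse to the components of $D$. Their flows reduce the problem, on a finite cover, to a symplectic singularity.

\medskip

Section \ref{s:prelim} collects facts about logarithmic forms and contracting derivations. In Section \ref{s:criterion} we study initial forms and prove Theorem \ref{main:criterion}. Section \ref{s:dlt} treats dlt pairs, and Section \ref{s:examples} contains the examples. Appendix \ref{s:charp} concerns positive characteristic.

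\subsection*{Notation and Conventions}

Outside Appendix \ref{s:charp} the ground field is $\bC$. Our terminology for pairs is that of \cite{KM98,Kol13}, and $A_{X,D}$ is the log discrepancy. The variety $X$ is affine and may be shrunk around $x$. A $\bG_m$-action is \emph{good} if it is effective and corresponds to a non-negative grading with degree zero part $\bC$. The \emph{Euler field} $E$ multiplies a homogeneous function by its degree. By Artin approximation \cite{Art68}, formally isomorphic germs of pairs are analytically isomorphic.

\section{Logarithmic forms and contracting derivations}\label{s:prelim}

\subsection{Logarithmic forms}

For a reduced divisor $D$ on a normal variety $X$, let $\Omega^{[p]}_X(\log D)$ and $T_X(-\log D)$ be the reflexive extensions of the usual sheaves on the simple normal crossings (SNC) locus.

\begin{defn}
A \emph{log symplectic singularity} $(x\in (X,D),\sigma)$ consists of a klt singularity $x\in X$ of dimension $2n$, a reduced divisor $D$ with $(X,D)$ lc, and a closed form $\sigma\in H^0(X,\Omega^{[2]}_X(\log D))$ such that $\sigma^n$ generates $\cO_X(K_X+D)$. We say that $x\in (X,D)$ is \emph{conical} if its completion at $x$ is isomorphic to the completion at the vertex of an affine pair with a good $\bG_m$-action.
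\end{defn}

The divisor $D\sim -K_X$ is $\bQ$-Cartier. Contraction with $\sigma$ is an isomorphism
\[
T_X(-\log D)\longrightarrow \Omega_X^{[1]}(\log D),
\]
since it is one in codimension one. Its inverse is $\alpha\mapsto H_\alpha$, and $\{g,h\}:=H_{\rd g}(h)$ is a Poisson bracket. If $\alpha$ is closed, then $\cL_{H_\alpha}\sigma=0$, so $H_\alpha$ is a derivation of the bracket.

Conversely, let $\pi$ be a Poisson structure on a smooth variety of dimension $2n$ such that $\pi^n$ cuts out a reduced divisor $D$. The inverse form $\sigma$ is closed and has simple poles, so it is logarithmic. It defines a log symplectic singularity wherever $(X,D)$ is lc.

\begin{thm}[{\cite[Theorem 1.5]{GKKP11}}]\label{thm:GKKP}
Let $(X,D)$ be an lc pair with $D$ reduced. Let $\mu\colon Y\to X$ be a log resolution, and let $\Gamma$ be the reduced sum of $\mu_*^{-1}D$ and the exceptional divisors. Then $\mu_*\Omega^p_Y(\log \Gamma)=\Omega^{[p]}_X(\log D)$ for all $p$.
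\end{thm}

Proper pushforward commutes with analytification, so the theorem also applies to analytic sections.

\begin{lem}\label{lem:1-forms}
Let $x\in X$ be klt, let $D$ be reduced, and assume that $(X,D)$ is lc. Let $f_1,\dots,f_r$ be meromorphic germs whose divisors form a basis of the group of principal analytic divisors at $x$ supported on $D$. Then every closed analytic germ $\alpha$ of $\Omega_X^{[1]}(\log D)$ at $x$ can be written as
\[
\alpha=\sum_i a_i\dlog f_i+\rd h
\]
with $a_i\in \bC$ and $h$ holomorphic.
\end{lem}

\begin{proof}
Let $U$ be a small contractible Stein neighborhood of $x$, and let $(Y,\Gamma)$ be the part over $U$ of a log resolution as in Theorem \ref{thm:GKKP}. We may assume that $Y$ retracts onto the fiber over $x$. Since $X$ has rational singularities, $\cO(Y)=\cO(U)$ and $H^1(Y,\cO_Y)=0$. By the exponential sequence, $H^1(Y,\bZ)=0$ and $c_1\colon \mathrm{Pic}(Y)\to H^2(Y,\bZ)$ is injective.

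The form $\alpha$ is closed and logarithmic on $(Y,\Gamma)$. So its residues $b_j$ along the components $\Gamma_j$ are constants, and $\sum b_jc_1(\Gamma_j)=0$ in $H^2(Y,\bC)$. Hence $\sum b_j\Gamma_j=\sum c_l\operatorname{div}(g_l)$ for some $c_l\in \bC$ and some meromorphic functions $g_l$ with divisors supported on $\Gamma$. As a germ at $x$, each $g_l$ is a unit times a Laurent monomial in the $f_i$. Finally, $\alpha-\sum c_l\dlog g_l$ is a closed holomorphic form on $Y$, and it is exact because $H^1(Y,\bC)=0$.
\end{proof}

\subsection{Contracting derivations}

The next lemma is a standard form of the Poincar\'e--Dulac argument; compare \cite{Sai71} and \cite[Section 4]{XZ26}.

\begin{lem}\label{lem:contracting}
Let $\theta$ be a contracting $\bC$-derivation of $\widehat R=\widehat{\cO}_{X,x}$ that preserves the ideal of $D$. Then $x\in (X,D)$ is conical. If $\theta$ is also a derivation of a Poisson bracket, the grading can be chosen so that the bracket has degree zero.
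\end{lem}

\begin{proof}
Let $c>0$ be a lower bound for the real parts of the eigenvalues of $\theta$ on $\fm/\fm^2$. The eigenvalues on $\fm^N/\fm^{N+1}$ have real part at least $Nc$. So for each $\lambda\in \bC$, the generalized $\lambda$-eigenspace of $\widehat R/\fm^N$ stabilizes as $N$ grows. Call its limit $R_\lambda$. Then
\[
\widehat R=\prod_\lambda R_\lambda,\qquad R_0=\bC,\qquad R_\lambda R_{\lambda'}\subseteq R_{\lambda+\lambda'}.
\]
The algebra $\bigoplus R_\lambda$ is generated by homogeneous lifts of a basis of $\fm/\fm^2$, and its completion is $\widehat R$. Every $\theta$-stable ideal is generated by homogeneous elements. If $\theta$ is a derivation of a bracket, then $\{R_\lambda,R_{\lambda'}\}\subseteq R_{\lambda+\lambda'}$.

Let $M\subseteq \bC$ be the group generated by the eigenvalues on $\fm/\fm^2$. A multiple of a rational approximation of $\mathrm{Re}\colon M\to \mathbb R$ is a homomorphism $M\to \bZ$ that is positive on these eigenvalues. After dividing it by the index of its image, we obtain the required grading.
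\end{proof}

\section{Initial forms at lc centers}\label{s:criterion}

In this section we prove Theorem \ref{main:criterion}. We also show that a log symplectic singularity at an lc center always degenerates to a conical one.

\subsection{The criterion}

We begin with the weights of forms on a cone. Their interpretation as orders of vanishing is as in \cite[Lemma 4.2]{XZ26}.

\begin{lem}\label{lem:weights}
Let $(X,D)$ be an affine lc pair of dimension at least two with a good $\bG_m$-action and vertex $x$. Assume that $D$ is reduced and $K_X+D$ is Cartier.
\begin{enumerate}
\item Every non-zero homogeneous section of $\Omega_X^{[p]}(\log D)$ has non-negative weight.
\item A homogeneous generator of $\cO_X(K_X+D)$ has weight zero if and only if $x$ is an lc center of $(X,D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu\colon Y=((X\setminus\{x\})\times \bA^1)/\bG_m\to X$ be the weighted blowup, and let $F=\mu^{-1}(x)$ be its reduced exceptional divisor. It is prime and $\bQ$-Cartier. Over an open subset $F^\circ\subseteq F$ we have $Y\cong F^\circ\times \bA^1_s$, with $s$ of weight one. A rational form of weight $k$ is
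\[
s^k(\beta+\dlog s\wedge \beta')
\]
for rational forms $\beta,\beta'$ on $F$. Its order along $F$ as a logarithmic form is therefore $k$, and (1) follows from Theorem \ref{thm:GKKP}.

The weight $k$ in (2) is thus $A_{X,D}(F)$. If $k=0$, then $x$ is an lc center. For the converse, we first check that $(Y,D_Y+F)$ is lc, where $D_Y=\mu_*^{-1}D$. Let $g$ be a homogeneous function of degree $m>0$ and let $\Sigma=\{g=1\}$. The action map $\bG_m\times \Sigma\to X$ is \'etale, so $(\Sigma,D|_\Sigma)$ is lc. The pair $(Y,D_Y+F)$ is covered by the quotients of the lc pairs
\[
(\Sigma\times \bA^1,\ D|_\Sigma\times \bA^1+\Sigma\times\{0\})
\]
by cyclic groups of order $m$. These act freely away from $\Sigma\times\{0\}$, so the quotient maps are crepant and $(Y,D_Y+F)$ is lc. Now $K_Y+D_Y+F=\mu^*(K_X+D)+kF$. If $k>0$, every divisor $F'$ centered at $x$ satisfies $A_{X,D}(F')\ge k\cdot \ord_{F'}(F)>0$, and $x$ is not an lc center.
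\end{proof}

\begin{proof}[Proof of Theorem \ref{main:criterion}]
The vector field in (3) preserves $D$ and the Poisson bracket. So (3) implies (2) by Lemma \ref{lem:contracting}. Clearly (2) implies (1).

Assume (1). We identify the analytic germ of $(X,D)$ with the germ of a cone at its vertex, and denote the cone by $(X,D)$ again. The hypotheses on singularities are analytically local, so they hold on the cone. The form $\sigma$ is now an analytic germ. By Lemma \ref{lem:weights}(1), its expansion by weights is
\[
\sigma=\sigma_0+\sigma_1+\sigma_2+\cdots,
\]
and each $\sigma_k$ is a closed algebraic section of $\Omega_X^{[2]}(\log D)$. By Lemma \ref{lem:weights}(2), the sheaf $\cO_X(K_X+D)$ has a generator $\Omega$ of weight zero. Write $\sigma^n=u\Omega$ with $u$ a unit. Taking weight zero parts gives $\sigma_0^n=u(x)\Omega$. Hence $\sigma_0$ is log symplectic.

Put $\alpha=\iota_E\sigma_0$. This logarithmic form is non-zero and has weight zero. It is closed, since $\rd\alpha=\cL_E\sigma_0=0$. The components of $D$ are cones, so they are analytically irreducible at $x$. Thus $\operatorname{div}(f_i)$ is the germ of an invariant Cartier divisor, and $f_i=u_ig_i$ for a unit $u_i$ and a homogeneous rational function $g_i$. Applying Lemma \ref{lem:1-forms} and taking weight zero parts, we get
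\begin{equation}\label{eq:alpha}
\iota_E\sigma_0=\sum_i a_i\dlog g_i
\end{equation}
for some $a_i\in \bC$.

Let $\alpha'=\sum a_i\dlog f_i$ and $H=H_{\alpha'}$. The form $\alpha'-\alpha=\sum a_i\dlog u_i$ has only terms of positive weight. Let $H_l$ be the non-zero term of $H$ of lowest weight. Since $\sigma_0$ is non-degenerate, $\iota_{H_l}\sigma_0$ is non-zero, so it is the lowest term of $\iota_H\sigma=\alpha'$. It follows that $l=0$ and $H_0=E$. Thus $H$ preserves $\fm_x$, and it has the same eigenvalues on $\fm_x/\fm_x^2$ as $E$. This proves (3).

It remains to show that $r\ge 2$. Since $X$ is klt and $x$ is an lc center, we have $x\in D$. As $D$ is $\bQ$-Cartier, $r\ge 1$. Evaluating \eqref{eq:alpha} on $E$ gives
\[
\sum_i a_i\deg g_i=\sigma_0(E,E)=0.
\]
If $r=1$, then $\operatorname{div}(g_1)$ is a non-zero multiple of $D$, so $\deg g_1\neq 0$. Then $a_1=0$, which contradicts $\alpha\ne 0$.
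\end{proof}

\subsection{Degeneration to a cone}

Recall that a \emph{Koll\'ar component} over a klt singularity $x\in X$ is the exceptional divisor $F$ of a birational morphism $Y\to X$, such that $F$ is the whole exceptional locus and maps to $x$, the pair $(Y,F)$ is plt, and $-F$ is relatively ample. The log canonical threshold of any $\fm_x$-primary ideal is computed by a Koll\'ar component, and the associated graded ring of a Koll\'ar component is finitely generated and klt \cite{Xu14,LX20}.

\begin{prop}\label{prop:degenerate}
Let $(x\in (X,D),\sigma)$ be a log symplectic singularity such that $x$ is an lc center. Then there is a Koll\'ar component $F$ over $x\in X$ with $A_{X,D}(F)=0$. Any such $F$ degenerates $(X,D,\sigma)$ to a log symplectic cone $(X_0,D_0,\sigma_0)$ with $\sigma_0$ invariant.
\end{prop}

\begin{proof}
Write $mD=\operatorname{div}(g)$ and let $\fa=(g)+\fm_x^N$. Then $\mathrm{lct}(\fa)\ge 1/m$. Testing on an lc place centered at $x$ shows that equality holds for $N\gg 0$. A Koll\'ar component $F$ computing this threshold satisfies $A_X(F)=\ord_F(\fa)/m\le \ord_F(D)$, so $A_{X,D}(F)=0$.

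Let $\scX=\Spec\bigoplus_{j\in \bZ}t^{-j}\{h\in \cO(X)\mid \ord_F(h)\ge j\}$. Let $X_0=\{t=0\}$, and let $\scD$ be the closure of $D\times \bG_m$. The morphism $\scX\to X\times \bA^1$ is an isomorphism away from $X_0$, and $\ord_{X_0}$ is the monomial combination of $\ord_F$ and $\ord_t$ with weights $(1,1)$ (see \cite[Lemma 2.9]{XZ26}). So $X_0$ is an lc place of
\[
(X\times \bA^1,\ D\times \bA^1+X\times\{0\}).
\]
Hence $(\scX,\scD+X_0)$ is the crepant pullback of this pair. In particular it is lc, and $\sigma^n\wedge \dlog t$ generates $\cO_{\scX}(K_{\scX}+\scD+X_0)$. By Theorem \ref{thm:GKKP}, the pullback of $\sigma$ is logarithmic along $\scD+X_0$.

The divisor $X_0$ is normal and Cartier, so $\scX$ is smooth at the codimension one points of $X_0$. By adjunction, $(X_0,D_0)$ is lc for $D_0=\scD|_{X_0}$. Thus $D_0$ is reduced, and $\scD+X_0$ is SNC at these points. Reducing $\sigma$ modulo $t$ and $\dlog t$ gives a closed section $\sigma_0$ of $\Omega^{[2]}_{X_0}(\log D_0)$ whose $n$-th power generates $\cO_{X_0}(K_{X_0}+D_0)$. It is invariant because the morphism $\scX\to X$ is.
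\end{proof}

If $D$ is analytically irreducible at $x$, then by Theorem \ref{main:criterion} none of these degenerations is formally trivial. This is in contrast with the rigidity of symplectic degenerations proved in \cite{NO25}.

\section{The dlt case}\label{s:dlt}

We use the following form of the theorem of Xu and Zhuang.

\begin{thm}[{\cite[Theorem 6.2]{XZ26}}]\label{thm:XZ}
A klt singularity with a closed non-degenerate reflexive $2$-form is formally isomorphic to the vertex of a klt cone with a torus action. Moreover, the normalized volume of this vertex is minimized by the valuation of a positive real grading induced by the torus.
\end{thm}

\begin{lem}\label{lem:equivariant}
Let $s\in S$ be a singularity as in Theorem \ref{thm:XZ}, and let a finite group $G$ act on $S$ fixing $s$. Then $\widehat\cO_{S,s}$ has a $G$-invariant contracting derivation.
\end{lem}

\begin{proof}
Let $v$ be the valuation and $\eta$ the Euler derivation of the grading in Theorem \ref{thm:XZ}. Log discrepancies and volumes depend only on the completion, so $v$ minimizes the normalized volume of $s\in S$. The minimizer is unique up to scaling \cite{XZ21}, so $v$ is $G$-invariant. Every conjugate $g\eta g^{-1}$ therefore acts on $\mathrm{gr}_v^\lambda\,\widehat\cO_{S,s}$ as multiplication by $\lambda$. The average of these conjugates does the same, and hence it is contracting.
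\end{proof}

If $(X,D)$ is plt, then $D$ is normal, so it has at most one component through $x$. As $D$ is $\bQ$-Cartier, the next statement implies Theorem \ref{main:dlt}.

\begin{thm}\label{thm:dlt}
Let $(x\in (X,D),\sigma)$ be a log symplectic singularity. Assume that $(X,D)$ is dlt and that the components $D_1,\dots,D_k$ of $D$ through $x$ are $\bQ$-Cartier. Then the germ of $(X,D)$ is analytically isomorphic to that of
\[
\big(\bA^k\times \bA^q\times S,\ \{t_1\cdots t_k=0\}\big)/G,
\]
where $S$ is a symplectic singularity (possibly a point), and $G$ is a finite abelian group acting on each factor, diagonally on $\bA^k$ and trivially on $\bA^q$. Moreover, $x\in (X,D)$ is conical.
\end{thm}

\begin{proof}
The classes of the $D_i$ generate a finite subgroup of the local class group. Let $X'\to X$ be the associated quasi-\'etale abelian cover, with group $G$ and a single point $x'$ over $x$. The pullback $D_i'$ of $D_i$ is the divisor of a $G$-eigenfunction $t_i$. The cover is \'etale over the smooth locus, so $(X',D'=\sum D_i')$ is dlt. Each $(X',D_i')$ is plt, so $D_i'$ is normal and klt. By \cite[Theorem 4.16]{Kol13}, the intersections of the $D_i'$ are generically transverse, and their reductions are normal near $x'$.

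We will split off smooth factors with the classical Zariski--Lipman lemma \cite{Lip65}: if a vector field $\partial$ and a function $t$ vanishing at the base point satisfy $\partial(t)=1$, the flow of $\partial$ identifies the germ with $\bA^1\times\{t=0\}$.

\emph{Step 1: splitting off the boundary.} The residue $\alpha_i$ of $\sigma$ along $D_i'$ is a closed $1$-form on $D_i'$ with logarithmic poles along the other components. By Lemma \ref{lem:1-forms},
\[
\alpha_i=\sum_{j\neq i}b_{ij}\dlog t_j+\rd h_i
\]
for some $b_{ij}\in\bC$ and some holomorphic germ $h_i$ on $D_i'$. Extend $h_i$ to $X'$. The same formula then defines a logarithmic form $\widetilde\alpha_i$ on $X'$.

Near a general point of $D_i'$, complete $t_i$ to a coordinate system. The forms $\widetilde\alpha_i$ and $\iota_{t_i\partial/\partial t_i}\sigma$ agree modulo $t_i\,\Omega^1_{X'}(\log D')$. Hence
\[
H_{\widetilde\alpha_i}\equiv t_i\frac{\partial}{\partial t_i}\pmod{t_i\,T_{X'}(-\log D')}.
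\]
By normality, $\partial_i:=t_i^{-1}H_{\widetilde\alpha_i}$ is a holomorphic vector field near $x'$. It is tangent to $D_j'$ for $j\neq i$, and $\partial_i(t_i)\equiv 1$ modulo $t_i$. Replace $\partial_i$ by its $G$-eigencomponent with character inverse to that of $t_i$, and divide by the invariant unit $\partial_i(t_i)$. Then $\partial_i(t_i)=1$. The flows of $\partial_1,\dots,\partial_k$, used in turn, give a $G$-equivariant isomorphism of germs
\[
(X',D')\cong (\bA^k,\{t_1\cdots t_k=0\})\times W,\qquad W=\{t_1=\dots=t_k=0\}\subseteq X'.
\]
In particular, $W$ is klt.

\emph{Step 2: the minimal stratum.} Along the smooth locus of $W$, the pair $(X',D')$ is SNC. There the logarithmic de Rham complex restricts to $\bigwedge(e_1,\dots,e_k)\otimes \Omega_W^\bullet$, where the $e_i=\dlog t_i$ are closed and $G$-invariant. So
\[
\sigma|_W=\sum_{i<j}c_{ij}\,e_i\wedge e_j+\sum_i e_i\wedge \gamma_i+\beta,
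\]
where the $c_{ij}$ are constants and $\gamma_i,\beta$ are closed, $G$-invariant algebraic forms. After a linear change of the $e_i$, the first sum is a non-degenerate form in $e_{q+1},\dots,e_k$ for some $q$. Completing squares absorbs the terms $e_i\wedge\gamma_i$ with $i>q$. This replaces $\beta$ by another closed invariant form $\beta'$. The non-degeneracy of $\sigma$ now says that
\[
\gamma_1\wedge\dots\wedge \gamma_q\wedge \beta'^{\,m}
\]
generates $\omega_W$, where $\dim W=q+2m$.

By Lemma \ref{lem:1-forms}, each $\gamma_i$ is the differential of an invariant holomorphic germ vanishing at $x'$. Approximate this germ modulo $\fm_{x'}^2$ by an invariant regular function $y_i$. Then $\Omega_W:=\rd y_1\wedge\dots\wedge \rd y_q\wedge\beta'^{\,m}$ still generates $\omega_W$ near $x'$. Define a derivation $\eta_i$ by letting $\eta_i(g)\,\Omega_W$ be the form obtained from $\Omega_W$ on replacing $\rd y_i$ by $\rd g$. The $\eta_i$ are invariant and $\eta_i(y_j)=\delta_{ij}$. Their flows give an equivariant isomorphism of germs $W\cong \bA^q\times S$, with $S=\{y_1=\dots=y_q=0\}$. The variety $S$ is klt, and $\beta'|_S$ is closed and non-degenerate. This proves the first assertion.

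\emph{Step 3: the grading.} Add the Euler field of $\bA^k\times \bA^q$ to the derivation of Lemma \ref{lem:equivariant}. The sum is a $G$-invariant contracting derivation of $\widehat\cO_{X',x'}$ that preserves $D'$. It restricts to a contracting derivation of the ring of invariants $\widehat\cO_{X,x}$ that preserves $D$. We conclude by Lemma \ref{lem:contracting}.
\end{proof}

\section{Examples}\label{s:examples}

In this section we prove Theorem \ref{main:example}. Our bracket is modelled on the nodal degeneration of the Feigin--Odesskii bracket $q_{5,1}$ \cite{FO89}, and its quadratic part is of Cremmer--Gervais type \cite{CG90}. We verify everything we need directly.

\subsection{A cubic Poisson structure}

Write $(x_1,x_2,x_3,x_4)=(a,b,c,d)$ for the coordinates on $\bA^4$, and let $E=\sum x_i\partial_i$. Set
\begin{align*}
Q_1&=ac-b^2, & A&=ad^2-2bcd+c^3,\\
Q_2&=bd-c^2, & B&=a^2d-2abc+b^3.
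\end{align*}
Let $P=\sum_{i<j}P_{ij}\,\partial_i\wedge \partial_j$ be the bivector with
\begin{align*}
P_{12}&=ab, & P_{13}&=ac+b^2, & P_{14}&=ad+2bc,\\
P_{23}&=bc, & P_{24}&=bd+c^2, & P_{34}&=cd.
\end{align*}
Finally, put
\begin{align*}
V&=a^2\partial_2+2ab\,\partial_3+(2ac+b^2)\partial_4,\\
V'&=(2bd+c^2)\partial_1+2cd\,\partial_2+d^2\partial_3,
\end{align*}
and
\begin{equation}\label{eq:pi}
\pi=P+E\wedge (V+V').
\end{equation}

\begin{lem}\label{lem:Poisson}
The bivector $\pi$ is Poisson, and its Pfaffian $\pi_{12}\pi_{34}-\pi_{13}\pi_{24}+\pi_{14}\pi_{23}$ is
\[
f=Q_1Q_2+Q_1B-Q_2A.
\]
\end{lem}

\begin{proof}
Let $J$ be the Jacobian Poisson structure defined by
\[
J(\rd g,\rd h)=\frac{\rd g\wedge \rd h\wedge \rd Q_1\wedge \rd Q_2}{\rd x_1\wedge \rd x_2\wedge \rd x_3\wedge \rd x_4}.
\]
Its entries, in the order $12,13,14,23,24,34$, are
\[
ab,\quad 2b^2,\quad 4bc-ad,\quad bc,\quad 2c^2,\quad cd.
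\]
With $Z=\sum i\,x_i\partial_i$, this gives $2P=J+E\wedge Z$. The fields $E$ and $Z$ commute and preserve $J$, so $[P,P]=0$ for the Schouten bracket.

Next we claim that $\cL_VP=E\wedge V$. The entry $(\cL_VP)_{ij}$ is the second column below minus the third.
\[
\begin{array}{c|c|c|c}
ij & V(P_{ij}) & P(\rd V_i,\rd x_j)+P(\rd x_i,\rd V_j) & x_iV_j-x_jV_i\\ \hline
12 & a^3 & 0 & a^3\\
13 & 4a^2b & 2a^2b & 2a^2b\\
14 & 4a^2c+5ab^2 & 2a^2c+4ab^2 & 2a^2c+ab^2\\
23 & a^2c+2ab^2 & 2a^2c & 2ab^2-a^2c\\
24 & a^2d+6abc+b^3 & 2a^2d+4abc & 2abc+b^3-a^2d\\
34 & 2abd+2ac^2+b^2c & 4abd & 2ac^2+b^2c-2abd
\end{array}
\]
In each row the difference is the last column, which proves the claim.

The involution $(a,b,c,d)\mapsto (d,c,b,a)$ sends $P$ to $-P$ and $V$ to $V'$. So $\cL_{V'}P=-E\wedge V'$. Writing $U=V+V'$, we get $E\wedge U=\cL_{V-V'}P$, and therefore
\[
2[P,E\wedge U]=\cL_{V-V'}[P,P]=0.
\]
Also $[E\wedge U,E\wedge U]=\pm 2E\wedge [E,U]\wedge U=0$, since $[E,U]=U$. Thus $[\pi,\pi]=0$.

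For the Pfaffian, write $\pi=\frac12J+E\wedge U'$ with $U'=\frac12Z+U$. Both summands have square zero. Hence the Pfaffian is
\[
\tfrac12(\rd Q_1\wedge \rd Q_2)(E,U')=Q_1\,U'(Q_2)-Q_2\,U'(Q_1).
\]
We have $Z(Q_1)=4Q_1$ and $Z(Q_2)=6Q_2$. Moreover $V(Q_1)=V'(Q_2)=0$, while $V'(Q_1)=A$ and $V(Q_2)=B$. Substituting gives $f$.
\end{proof}

\subsection{The degeneracy divisor}

Let $D=\{f=0\}\subseteq \bA^4$.

\begin{lem}\label{lem:divisor}
The polynomial $f$ is irreducible in $\bC[\![a,b,c,d]\!]$. The pair $(\bA^4,D)$ is lc near the origin, and the origin is an lc center.
\end{lem}

\begin{proof}
Suppose that $f=gh$ with $g,h$ non-units. The quadrics $Q_1$ and $Q_2$ are irreducible and coprime. So we may write the expansions by degree as
\[
g=Q_1+g_3+g_4+\cdots,\qquad h=Q_2+h_3+h_4+\cdots.
\]
In degree five we get $Q_1(h_3-B)=-Q_2(g_3+A)$. Hence $g_3\equiv -A$ modulo $Q_1$, and $h_3\equiv B$ modulo $Q_2$. In degree six we get $Q_1h_4+Q_2g_4+g_3h_3=0$. Together these give $AB\in (Q_1,Q_2)$. But on the plane $b=c=0$ both quadrics vanish, while $AB=a^3d^3$. This contradiction proves irreducibility.

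Now give $(a,b,c,d)$ the weights $(2,3,3,2)$. The monomial $abcd$ has weight $10$, and all other monomials of $f$ have weight at least $11$. So
\[
f_t=t^{-10}f(t^2a,t^3b,t^3c,t^2d)
\]
is a polynomial family with $f_0=abcd$. By lower semicontinuity of log canonical thresholds, $(\bA^4,\{f_t=0\})$ is lc at the origin for small $t$. For $t\neq 0$ this germ is isomorphic to that of $(\bA^4,D)$. Finally, $f$ has multiplicity four, so the exceptional divisor of the blowup of the origin has log discrepancy zero.
\end{proof}

\begin{thm}\label{thm:example}
Let $n\ge 2$ and let $\pi$ be as in \eqref{eq:pi}. The Poisson structure
\[
\pi+\sum_{j=1}^{n-2}u_jv_j\,\frac{\partial}{\partial u_j}\wedge \frac{\partial}{\partial v_j}
\]
on $\bA^4\times \bA^{2n-4}$ defines a log symplectic singularity at the origin which is not conical.
\end{thm}

\begin{proof}
The degeneracy divisor is $\{f\prod u_jv_j=0\}$. By Lemma \ref{lem:divisor} it is reduced and lc near the origin. It has multiplicity $2n$, so the origin is an lc center.

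If $n=2$, the divisor is analytically irreducible. By Theorem \ref{main:criterion}, the pair is not conical, and no multiple of $H_{\dlog f}$ is contracting on $\bA^4$.

For $n>2$, apply Theorem \ref{main:criterion} with the functions $f,u_j,v_j$. Any vector field as in condition (3) is the sum of a multiple of $H_{\dlog f}$ on the first factor and a vector field on the second factor. By the case $n=2$ it is not contracting.
\end{proof}

\begin{rem}
For $n=2$, Proposition \ref{prop:degenerate} applied to the blowup of the origin gives the family $P+tE\wedge U$, with central divisor $\{Q_1Q_2=0\}$. Since $E\wedge U=\cL_{V-V'}P$, this family is trivial modulo $t^2$. The two branches of the divisor merge only at second order.
\end{rem}

\appendix

\section{Positive characteristic}\label{s:charp}

The case $D=0$ does not extend to positive characteristic either. Let $k$ be an algebraically closed field of characteristic $p>0$. Put $g=v(v-u^2)(v-u^3)$ and
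\[
X=\{xy=z(z-g^p)\}\subseteq \bA^5_k,\qquad \sigma=\dlog x\wedge \rd z+\rd u\wedge \rd v.
\]

\begin{prop}
The fourfold $X$ is strongly $F$-regular at the origin. The form $\sigma$ is symplectic on the smooth locus, and it is regular on every smooth variety mapping birationally to $X$. However, $\widehat\cO_{X,0}$ is not the completion of a positively graded algebra.
\end{prop}

\begin{proof}
The regular sequence $u,v$ cuts out the toric surface $xy=z^2$, which is strongly $F$-regular. For Gorenstein rings this property deforms \cite{HH94}, so it holds for $X$ at the origin.

As $\rd(g^p)=0$, we have $y\,\rd x+x\,\rd y=(2z-g^p)\,\rd z$ on $X$. The singular locus is the curve $C=\{x=y=z=g=0\}$. The three expressions
\[
\frac{\rd x\wedge \rd z}{x}=-\frac{\rd y\wedge \rd z}{y}=\frac{\rd x\wedge \rd y}{2z-g^p}
\]
show that the closed form $\sigma$ is regular and non-degenerate on $X\setminus C$. Let $F=\{s=0\}$ be a prime divisor on a smooth birational model, mapping into $C$. Then $z=sw$ with $w$ regular at the generic point of $F$. There $\dlog x$ is a multiple of $\dlog s$ plus a regular form, and $\dlog s\wedge \rd z=\rd s\wedge \rd w$. So $\sigma$ has no pole along $F$.

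Suppose that $\widehat\cO_{X,0}$ is the completion of a positively graded algebra. The reduced singular locus is invariant, so the plane curve $g=0$ is weighted homogeneous in some coordinates $u',v'$, with weights $w_1\le w_2$. Its three branches are smooth and mutually tangent. They must therefore have the form $v'=c_iu'^{\,w_2/w_1}$, and so all their pairwise intersection numbers equal $w_2/w_1$. For $g$ these numbers are $2$, $2$ and $3$, a contradiction.
\end{proof}

\end{document}
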